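# A short proof of the Arone–Brantner branching rule for partition complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arone and Brantner determined the equivariant simple homotopy type of the partition complex under any Young subgroup. We give a short elementary proof, with an explicit collapse map. We read a chain of partitions as a tree, and send each leaf of the least colour to its first ancestor that contains another colour. This one function either cancels the chain or eliminates the colour.

## 1. Introduction

Let $\Pi_n$ be the poset of partitions of $[n]=\{1,\dots,n\}$ other than the finest, $\hat0$, and the coarsest, $\hat1$. We write $p\le q$ if $p$ refines $q$. Let $n=n_1+\dots+n_k$ with all $n_i>0$, and put $G=\Sigma_{n_1}\times\dots\times\Sigma_{n_k}$.

A *Lyndon word* is a nonempty word that is lexicographically strictly smaller than each of its nontrivial rotations. Let $L(m_1,\dots,m_k)$ be the set of Lyndon words in letters $c_1<\dots<c_k$ in which $c_i$ occurs $m_i$ times. Write $X^\diamond$ for the unreduced suspension of $X$.

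**Theorem A** (Arone–Brantner [AB, Theorem 5.10]). *There is a $G$-equivariant simple homotopy equivalence*
$$
|\Pi_n|\ \longrightarrow \bigvee_{d\mid\gcd(n_1,\dots,n_k)}\ \bigvee_{L(n_1/d,\dots,n_k/d)} G_+\wedge_{\Sigma_d} Z_d,
\qquad Z_d=\Sigma^{-1}(S^{n/d-1})^{\wedge d}\wedge|\Pi_d|^\diamond .
$$

Here $\Sigma_d$ is embedded diagonally in $G$, and $Z_1=S^{n-3}$ by convention. For $k=1$ or $n\le2$ the statement is a tautology under the conventions of [AB]. We therefore assume $k\ge2$ and $n\ge3$.

### Previous proofs

Arone and Kankaanrinta [AK] obtained a weaker, stable version from Goodwillie calculus. Freij [Fr] treated $\Sigma_{n-2}\times\Sigma_2$. Arone [A] proved Theorem A without the word "simple", using the algebraic Hilton–Milnor theorem and an analysis of fixed points.

The proof in [AB] develops a theory of orthogonality fans on lattices, which extends the Björner–Walker complementation formula [BW]. It proves a collapse theorem for fans [AB, §§3.3–3.4], constructs a fan on the partition lattice, and classifies its orthogonal chains [AB, §5.1]. The authors remark that one could also argue inductively, from their equivariant complementation theorem or their "symmetry breaking" theorem, but that the maps would then be hard to describe [AB, Remarks 3.15 and 5.16]. I know of no later proof; recent applications such as [NF] quote [AB].

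### What is new

A *tree* on a finite nonempty set $E$ is a family of nonempty subsets, called *nodes*, that includes $E$ and all singletons, and in which any two nodes are nested or disjoint. The *children* of a non-singleton node are the maximal nodes properly inside it; they partition it. A chain $\sigma$ in $\Pi_n$, possibly empty, gives a tree $t(\sigma)$ on $[n]$. Its nodes are all the blocks of all the partitions in $\sigma\cup\{\hat0,\hat1\}$.

Suppose that $E$ is coloured by a totally ordered alphabet. A *string* is a nonempty sequence of distinct elements of $E$, and its colours spell a word. An *arrangement* is an unordered set of strings that partition $E$. Let $W(E)$ be the set of arrangements whose strings all spell the same Lyndon word.

Every arrangement $\alpha$ has a *forest* $F_\alpha$, given by the left standard bracketing. Cut each string after its longest proper Lyndon prefix, and repeat on both parts until only singletons remain. Then $F_\alpha$ consists of the underlying sets of all the strings of length at least two that occur, including the original ones. Together with the singletons, it forms a binary tree on each string of $\alpha$.

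Colour $[n]$ so that $c_i$ occurs $n_i$ times and $G$ is the group of colour-preserving permutations. Put $W=W([n])$.

**Theorem B.** *Let $K\subset|\Pi_n|$ be the subcomplex of chains $\sigma$ such that $t(\sigma)$ contains none of the forests $F_w$, $w\in W$.*

1. *$K$ collapses $G$-equivariantly to a vertex.*
2. *$|\Pi_n|/K$ is $G$-homeomorphic to the wedge in Theorem A, and the cell structures agree up to subdivision.*

Theorem A follows, with the quotient map as the equivalence.

What is new is Theorem B and its proof, whose main step is Lemma 1. The proof uses no fans, no complementation theorem, no Lie algebras and no fixed-point calculations. The inductive route through complements needs the complementation theorem once in the whole lattice, and then repeatedly in lower intervals, to remove a single colour. Lemma 1 removes a colour in one direct step. The sphere in $Z_d$ comes from a single simplex of the complex of trees. Section 6 shows that the compatibility with ungrafting, proved in [AB] by constructing further homotopies, is now immediate.

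### Borrowed ideas and standard facts

Removing one colour at a time is Lazard elimination (see [Re]), which also underlies [AB]. Lemma 2 is its classical form for Lyndon words. Lemma 4 is also known [Ro, Fe]. Both are proved below. Deleting open simplices from the complex of trees to leave a contractible subcomplex appears in [RW]. Matchings based on Hall trees were used for low-degree homology in [CST]. The pairing in Section 4 is a standard kind of discrete Morse argument [Fo, Fr], which we give in full.

We quote only two foundational facts about finite $G$-CW complexes [I1, I2; Lü, §4]. They are needed only for the word "simple".

* The quotient map by a $G$-collapsible subcomplex is a simple $G$-homotopy equivalence. This is a case of the sum theorem for Whitehead torsion.
* Equivariant subdivision does not change the equivariant simple homotopy type.

## 2. Eliminating one colour

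Let $E$ be a coloured set with at least two colours. Let $A$ be the set of elements of the least colour, and put $B=E\setminus A$.

A *comb arrangement* is an arrangement $\alpha$ whose strings have the form $a_j\cdots a_1b$, with $j\ge0$, $a_i\in A$ and $b\in B$. A proper Lyndon prefix of such a string has length one. Hence $F_\alpha$ consists of the sets $\{a_i,\dots,a_1,b\}$ with $i\ge1$.

For a tree $t$ on $E$, define $m=m_t\colon A\to t$ by
$$
m(a)=\text{the smallest node that contains }a\text{ and meets }B.
$$
Each value $V$ of $m$ splits into two nonempty *halves*,
$$
V'=m^{-1}(V),\qquad V''=V\setminus V'.
$$
Call a half *free* if it is neither a singleton nor a value of $m$. The free halves depend only on $m$. They need not be nodes of $t$.

**Lemma 1.**

1. *Adding free halves to $t$, or deleting free halves from $t$, gives a tree with the same function $m$.*
2. *There are no free halves if and only if $F_\alpha\subseteq t$ for some comb arrangement $\alpha$. In that case $\alpha$ and $m$ determine each other by*
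$$
m(a_i)=\{a_i,\dots,a_1,b\}. \tag{$*$}
$$

*Proof.* (1) By the definition of $m$, the half $V'$ is the union of the children of $V$ that miss $B$. So $V''$ is the union of the children that meet $B$. Adding all the halves to $t$ just sorts the children of each value into two groups, and therefore gives a tree $t^+$.

This does not change $m$. Indeed, $V'$ misses $B$. If $a\in A\cap V''$, then $a$ lies in a child of $V$ that meets $B$, so $m(a)\subseteq V''$.

Any family obtained as in (1) lies in $t^+$ and contains $E$, the singletons and all values of $m$. It is therefore a tree with the same function $m$.

(2) Suppose that no half is free, and let $V$ be a value. The half $V'$ misses $B$, so it is not a value and must be a singleton. The half $V''$ is either a singleton in $B$ or another value. Peeling off one element at a time gives $V=\{a_j,\dots,a_1,b\}$, with $(*)$ holding for each $i$. The maximal values are disjoint and cover $A$. Together with the unused elements of $B$, they form a comb arrangement $\alpha$ with $F_\alpha\subseteq t$.

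Conversely, suppose that $F_\alpha\subseteq t$. The node $\{a_i,\dots,a_1,b\}$ is the disjoint union of the nodes $\{a_i\}$ and $\{a_{i-1},\dots,a_1,b\}$, so these are its children. This gives $(*)$, which shows that no half is free. ∎

Let $\alpha$ be a comb arrangement. We regard $\alpha$ as a new coloured set: each string is coloured by its word, and these words are ordered lexicographically. We identify a set of strings with its union in $E$.

Since $F_\alpha$ is binary, a tree containing it has no further non-singleton nodes inside a string. All its nodes that do not lie inside a string are unions of strings. Shrinking each string to a leaf therefore gives an inclusion-preserving bijection
$$
\{\text{trees on }E\text{ containing }F_\alpha\}\ \cong\ \{\text{trees on }\alpha\},\qquad t\mapsto t/\alpha. \tag{$**$}
$$
This bijection holds for any arrangement $\alpha$, for the same reason.

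**Lemma 2.** *Concatenation of strings gives a bijection $(\alpha,v)\mapsto w$ onto $W(E)$, where $\alpha$ ranges over comb arrangements and $v\in W(\alpha)$. Moreover, $F_w=F_\alpha\cup F_v$.*

*Proof.* Let $c$ be the least colour. Call $c^jc'$ a *syllable* if $j\ge0$ and $c'\ne c$ is a colour. A word not ending in $c$ factors uniquely into syllables. No syllable is a prefix of another. Hence two such words of equal length compare in the same way whether they are read in letters or in syllables.

Let $u$ be a word containing a letter other than $c$. A rotation $yc$ of $u$ is never the least rotation, because $cy<yc$. The rotations of a product of syllables that do not end in $c$ are exactly its rotations by whole syllables. Therefore *$u$ is Lyndon if and only if it is a product of syllables and is Lyndon as a word in syllables.*

The word of any $w\in W(E)$ contains every colour, so this criterion gives the bijection. Its inverse cuts each string after every element of $B$.

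Now take a string made of at least two syllables. Its first syllable is a proper Lyndon prefix. By the criterion, its longest proper Lyndon prefix is therefore the same in letters as in syllables. So the cutting that defines $F_w$ first produces $F_v$, until only single syllables remain, and then produces $F_\alpha$. ∎

## 3. Eliminating all colours

Run the following test on a tree $t$ on a coloured set $E$.

> If $E$ has only one colour, **accept**. Otherwise compute $m_t$. If it has a free half, **reject**. If not, take $\alpha$ from Lemma 1 and repeat with the tree $t/\alpha$ on the coloured set $\alpha$.

The test stops, because $|\alpha|=|B|<|E|$. It involves no choices, so it commutes with colour-preserving bijections.

The *record* of $t$ is the list $(m_1,\dots,m_r)$ of the functions computed. It determines the outcome. If $t$ is rejected, the *free sets* of $t$ are the free halves of $m_r$, regarded as subsets of $E$. They are proper subsets with at least two elements, and they depend only on the record. Put
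$$
h(t)=\Big(\sum_a|m_1(a)|,\ \dots,\ \sum_a|m_r(a)|\Big),
$$
and order such sequences lexicographically.

**Lemma 3.**

1. *An accepted tree contains $F_w$ for exactly one $w\in W(E)$. A rejected tree contains no such forest.*
2. *Adding or deleting free sets of a rejected tree gives a tree with the same record.*
3. *If $s\subseteq t$ are trees, then either their records agree or $h(s)>h(t)$.*

*Proof.* We use induction on $|E|$. If there is only one colour, all records are empty, and $W(E)$ consists of the arrangement into singletons, whose forest is empty. So suppose that there are at least two colours.

(1) By Lemma 2, $F_w\subseteq t$ if and only if $F_\alpha\subseteq t$ and $F_v\subseteq t/\alpha$. By Lemma 1(2), no $\alpha$ qualifies if $t$ is rejected in the first round, and exactly one qualifies otherwise. In the second case, apply induction to $t/\alpha$.

(2) If $t$ is rejected in the first round, this is Lemma 1(1). Otherwise apply induction to $t/\alpha$ and use $(**)$. The first function $m_1$ is unchanged by $(*)$.

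(3) We have $m_s(a)\supseteq m_t(a)$ for every $a$. So either the first entry of $h(s)$ exceeds that of $h(t)$, or $m_s=m_t$. In the latter case, either both trees are rejected at once, or both continue with the same $\alpha$. Then $s/\alpha\subseteq t/\alpha$, and induction applies. ∎

## 4. The collapse: proof of Theorem B(1)

By Lemma 3(1), the simplices of $K$ are the chains whose trees are rejected. We include the empty chain. For its tree, $m$ has the single value $[n]$, with halves $A$ and $B$. At least one of them is free, since $n\ge3$.

**The pairing.** Let $\sigma\in K$. By Lemma 3(2), the nodes and free sets of $t(\sigma)$ together form a tree. In particular, the minimal free sets are pairwise disjoint. Define:

* $q$, the partition whose non-singleton blocks are the minimal free sets;
* $p$, the coarsest member of $\sigma\cup\{\hat0\}$ with $p\not\ge q$, which exists because $q\neq\hat0$;
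* $z=p\vee q$, their finest common coarsening.

The blocks of $p$ and $q$ are nested or disjoint, so every block of $z$ is a block of $p$ or of $q$. Hence $p<z<\hat1$. Every member of $\sigma$ strictly above $p$ is $\ge q$, and hence $\ge z$. Therefore
$$
\sigma^-=\sigma\setminus\{z\},\qquad \sigma^+=\sigma\cup\{z\}
$$
are chains in $\Pi_n$. One of them is $\sigma$, and their trees differ only by free sets.

By Lemma 3(2), the two chains have the same record. So both lie in $K$ and give the same $q$. They give the same $p$ because $z\ge q$. Thus the pairs $\{\sigma^-,\sigma^+\}$ partition the simplices of $K$, and $G$ permutes these pairs.

**The order of removal.** Give $\sigma$ the lexicographically ordered key
$$
\kappa(\sigma)=\big(h(t(\sigma)),\ \text{number of blocks of }p,\ -|\sigma^+|\big).
$$
It is constant on pairs and on $G$-orbits. We claim that *if $\tau\subset\sigma$ lie in different pairs, then $\kappa(\tau)>\kappa(\sigma)$.*

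If the records differ, this is Lemma 3(3). If they agree, then $q$ is the same for both chains, so $p(\tau)\le p(\sigma)$. If this inequality is strict, then $p(\tau)$ has more blocks. If it is an equality, then $z$ is also the same, so $\tau^+\subsetneq\sigma^+$. This proves the claim.

Remove the pairs in increasing order of key, one $G$-orbit at a time. When $\{\sigma^-,\sigma^+\}$ is reached, the claim shows that $\sigma^+$ is the only remaining simplex that properly contains $\sigma^-$. Distinct pairs are disjoint, and a permutation that preserves a chain fixes each of its members. So each removal is an elementary $G$-collapse.

The pair containing the empty chain comes last, and we keep it. Its other member is the vertex $\{A,B\}$. Thus $K$ collapses equivariantly to that vertex. ∎

## 5. The quotient: proof of Theorem B(2)

The *complex of trees* $T_n$ has a vertex for each subset $X\subset[n]$ with $1<|X|<n$. Its simplices are the trees on $[n]$, with $[n]$ and the singletons omitted.

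**Lemma 4.** *Send each partition to the barycentre of the simplex formed by its non-singleton blocks, and extend linearly over chains. This is a $\Sigma_n$-equivariant homeomorphism $|\Pi_n|\to T_n$. It maps the open simplex $\sigma$ into the open simplex $t(\sigma)$. Thus $|\Pi_n|$ is a subdivision of $T_n$.*

*Proof.* Only bijectivity needs proof. Let $e_p$ be the indicator vector of the set of non-singleton blocks of $p$. Let $\ell$ be a nonnegative vector supported on a simplex of $T_n$. After rescaling, we must show that $\ell$ has a unique expression $\sum_{p\in\sigma}x_pe_p$, with $\sigma$ a chain and all $x_p>0$.

This is clear for $\ell=0$. Otherwise, the non-singleton blocks of the coarsest $p\in\sigma$ must be the maximal sets in the support of $\ell$. At least one of them is not a block of any finer member of $\sigma$. So $x_p$ must be the minimum of $\ell$ on these sets. Subtracting this forced term $x_pe_p$ shrinks the support. Any partition whose non-singleton blocks lie in the new support strictly refines $p$. Induction on the size of the support gives existence and uniqueness. ∎

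Identify $|\Pi_n|$ with $T_n$. For $w\in W$, let $U_w$ be the open star of the simplex $F_w\setminus\{[n]\}$. It is the union of the open simplices whose trees contain $F_w$. By Lemma 3(1), the open sets $U_w$ are pairwise disjoint, and the complement of their union is $K$. Hence, equivariantly,
$$
|\Pi_n|/K=\bigvee_{w\in W}U_w^+,
$$
where $U_w^+$ is the one-point compactification.

Suppose that $w$ has $d$ strings. Their common word lies in $L(n_1/d,\dots,n_k/d)$. Every such word occurs, and two arrangements lie in the same $G$-orbit exactly when they have the same word. The stabiliser of $w$ consists of the permutations of the $d$ strings that preserve positions within strings. Up to conjugacy, it is the diagonal $\Sigma_d$. It remains to identify $U_w^+$ with $Z_d$.

If $d=1$, then $U_w$ is an open maximal simplex with $n-2$ vertices. So $U_w^+=S^{n-3}=Z_1$.

If $d\ge2$, let $\Delta$ be the simplex with vertex set $F_w$. By $(**)$ its link is $T_d$, so
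$$
U_w^+=(\Delta*T_d)/(\partial\Delta*T_d)\cong(\Delta/\partial\Delta)\wedge T_d^\diamond .
$$
Each string carries the same binary tree, which has $n/d-1$ non-singleton nodes. So $F_w\cong[n/d-1]\times[d]$ as a $\Sigma_d$-set. The sphere $\Delta/\partial\Delta$ compactifies the permutation representation $\mathbb R^{F_w}$ with one trivial summand removed. It is therefore $\Sigma^{-1}(S^{n/d-1})^{\wedge d}$. Since $T_d\cong|\Pi_d|$, we obtain $U_w^+\cong Z_d$.

By Lemma 4, the cells that $U_w^+$ inherits from $|\Pi_n|$ come from an equivariant linear subdivision of the pair $(\Delta*T_d,\partial\Delta*T_d)$, or of a simplex when $d=1$. So they give the usual cell structure on $Z_d$ up to subdivision. ∎

**Proof of Theorem A.** By Theorem B and the two standard facts in Section 1, the quotient map $|\Pi_n|\to|\Pi_n|/K$ is the required simple $G$-homotopy equivalence.

When $k<n$, the basepoint used in [AB] is the partition into colour classes. It lies in $K$, because by Lemma 2 every $F_w$ contains a pair $\{a,b\}$ of differently coloured elements. So the equivalence is also pointed. ∎

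**Example.** Let $n_1=n_2=2$ and $A=\{1,2\}$. Then $T_4$ is the Petersen graph. The word $c_1c_1c_2c_2$ gives the edge $\{23,123\}$ and its three translates. The word $c_1c_2$, used twice, gives the edges $\{13,24\}$ and $\{14,23\}$, each of which is reflected by its stabiliser. The other nine edges form the spanning tree $K$.

## 6. Compatibility with ungrafting

For their applications to spectral Lie algebras, Arone and Brantner need the equivalence to be given by ungrafting trees [AB, Corollary 5.12]. They obtain this from the homotopies constructed in [AB, §§4.8–4.9]. It follows directly from Theorem B.

We use the weighted-tree model of $\Sigma|\Pi_n|^\diamond$ due to Ching, as recalled in [AB, §4.6]. A point other than the basepoint is a tree with an added root edge and positive edge lengths, in which every leaf is at distance $1$ from the root. Points in the open cell of a chain $\sigma$ have underlying tree $t(\sigma)$. By convention $\Sigma|\Pi_1|^\diamond=S^0$.

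For $w\in W$ with $d$ strings, ungrafting is the continuous map
$$
u_w\colon\Sigma|\Pi_n|^\diamond\longrightarrow\Sigma|\Pi_d|^\diamond\wedge(S^{n/d-1})^{\wedge d}
$$
defined as follows. A tree that does not contain $F_w$ goes to the basepoint. In a tree that contains $F_w$, each of the $d$ subtrees, together with its attaching edge, is replaced by a single leaf edge. The lengths in each removed subtree, rescaled to height $1$, give a point of an open cell of dimension $n/d-1$.

**Corollary.** *The maps $u_w$ are the components of a $G$-homotopy equivalence from $\Sigma|\Pi_n|^\diamond$ to the wedge of their targets.*

*Proof.* By Lemma 3(1), they define an equivariant map to the wedge, and the preimage of the basepoint is the subcomplex $\Sigma K^\diamond$. Away from this subcomplex, the map is inverted by grafting the subtrees back, each scaled to the length of its leaf edge. So it induces a continuous bijection from $\Sigma|\Pi_n|^\diamond/\Sigma K^\diamond$ to the wedge. This is a homeomorphism, since both spaces are compact Hausdorff. Finally, $\Sigma K^\diamond$ is $G$-contractible by Theorem B(1). ∎
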